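\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{enumitem}\setlist[enumerate]{label={\upshape(\arabic*)}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{question}[defn]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\width}{width}

\title[Wide simplices]{Wide simplices: Polynomial lattice width forces real-rooted $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

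\begin{document}
\maketitle
\setlength{\parindent}{0pt}

\begin{abstract}
By a recent theorem of Nill, the $h^*$-polynomial and the local $h^*$-polynomial of a lattice polytope are real-rooted once its lattice width exceeds a threshold depending on the dimension $d$. We show that for lattice simplices this threshold grows only polynomially: it is at most of order $d^4\log d$, and at least linear. More generally, a lattice polytope that can be triangulated by $S$ lattice simplices has real-rooted $h^*$- and local $h^*$-polynomial as soon as its lattice width is at least an absolute constant times $S d^6\log d$. The proofs combine a Fourier estimate for box polynomials at negative arguments with the decompositions of Betke \& McMullen and Katz \& Stapledon.
\end{abstract}

\section{Introduction}

This paper is about the question of how \emph{wide} a lattice polytope has to be for its $h^*$-polynomial and its local $h^*$-polynomial to have only real roots. For dilates the situation is well understood. Brenti and Welker \cite{BW} and Beck and Stapledon \cite{BS} proved that the $h^*$-polynomial of $mP$ is real-rooted for large $m$, and Jochemko \cite{Jochemko} showed that $m\ge\dim(P)$ suffices. Recently, Nill \cite{Nill} proved that no dilation structure is needed: in each dimension $d$, both polynomials are real-rooted for all lattice polytopes of sufficiently large lattice width. This raises the problem of how the required width grows with $d$. To our knowledge, no bound polynomial in $d$ was known, even for simplices. Our main results solve this problem for lattice simplices up to the value of the exponent (Theorem~\ref{thm:simplex} and Example~\ref{ex:lower}), and give a bound for arbitrary lattice polytopes that is polynomial in $d$ and linear in the size of a triangulation (Theorem~\ref{thm:main}). The second bound is polynomial in $d$ only if a triangulation of polynomial size exists, and we make no claim of this kind for other polytopes.

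\smallskip

The difficulty is one of precision. Up to scaling, the $h^*$-polynomial of a wide polytope is close to the Eulerian polynomial. However, near $-1$ the Eulerian polynomial is smaller than the sum of its coefficients by a factor of order $(2/\pi)^d$. A count of lattice points with relative error $d^{O(1)}/\width(P)$ therefore does not determine the sign of the $h^*$-polynomial there, unless the width is exponential in $d$. We estimate the values at negative arguments directly, in such a way that the error term carries the same exponentially small factor as the main term.

\smallskip

The paper is organized as follows. Section~\ref{sec:background} collects the facts on (local) $h^*$-polynomials that we use. In Section~\ref{sec:euler} we find points at which the Eulerian polynomial alternates in sign and is as large as can be expected, and derive a criterion for real-rootedness (Corollary~\ref{cor:criterion}). Section~\ref{sec:simplices} contains the Fourier estimate (Proposition~\ref{prop:fourier}) and the result for simplices. In particular, we deduce that almost all simplices of prime volume beyond $d^{O(d)}$ have real-rooted (local) $h^*$-polynomials (Corollary~\ref{cor:random}). Section~\ref{sec:polytopes} treats general lattice polytopes. As a special case, we get a polynomial bound for polytopes with $d+O(1)$ vertices (Corollary~\ref{cor:vertices}).

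\section{Background on $h^*$- and local $h^*$-polynomials}\label{sec:background}

\subsection{The two polynomials}

Let $P\subset\R^d$ be a lattice polytope with respect to $\Z^d$. Its \emph{$h^*$-polynomial} is defined by
\[\sum_{k\ge0}|kP\cap\Z^d|\,t^k=\frac{h^*_P(t)}{(1-t)^{\dim(P)+1}}.\]
It has degree at most $\dim(P)$ and constant term $1$. The value $h^*_P(1)$ is the \emph{normalized volume} $\vol(P)$, taken with respect to the lattice in the affine hull of $P$. The \emph{local $h^*$-polynomial}, introduced by Stanley \cite[Example~7.13]{Stanley}, is
\[\ell^*_P(t):=\sum_{\emptyset\le F\le P}(-1)^{\dim(P)-\dim(F)}\,h^*_F(t)\,g_{(F,P]^*}(t),\]
where $F$ runs over the faces of $P$, we set $h^*_\emptyset=\ell^*_\emptyset=1$, and $g_{(F,P]^*}$ is the toric $g$-polynomial of the dual of the interval from $F$ to $P$. For $P\neq\emptyset$ one has $\ell^*_P(0)=0$ and $t^{\dim(P)+1}\ell^*_P(1/t)=\ell^*_P(t)$. We refer to \cite{KS} and to the survey in \cite[Section~2]{BKN} for these facts.

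For a linear functional $\xi$ we write $\width_\xi(P):=\max_P\xi-\min_P\xi$. The \emph{lattice width} $\width(P)$ of a $d$-dimensional polytope $P\subset\R^d$ is the minimum of $\width_\xi(P)$ over all non-zero integer functionals $\xi$.

\subsection{The group of a lattice simplex}

Let $\sigma\subset\R^d$ be a lattice simplex with vertices $v_1,\dots,v_n$. We do not assume that $n=d+1$. The finite group
\[\Lambda_\sigma:=\Big\{x\in(\R/\Z)^n:\ \sum_{i=1}^n x_i\,(v_i,1)\in\Z^{d+1}\Big\}\]
has order $\vol(\sigma)$. Representing all coordinates in $[0,1)$, we have
\begin{equation}\label{eq:box}
h^*_\sigma(t)=\sum_{x\in\Lambda_\sigma}t^{x_1+\dots+x_n},\qquad
\ell^*_\sigma(t)=\sum_{\substack{x\in\Lambda_\sigma\\ x_1,\dots,x_n\neq0}}t^{x_1+\dots+x_n},
\end{equation}
see \cite[Proposition~4.6]{BN}. For this reason $\ell^*_\sigma$ is also known as the \emph{box polynomial} of $\sigma$. Substituting $-x$ for $x$ shows that $t^nh^*_\sigma(1/t)$ is given by the first sum in \eqref{eq:box} with coordinates represented in $(0,1]$.

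The annihilator
\[\Lambda_\sigma^\perp:=\{y\in\Z^n:\ \langle y,x\rangle\in\Z\text{ for all }x\in\Lambda_\sigma\}\]
consists of the vectors $(\varphi(v_1),\dots,\varphi(v_n))$, where $\varphi$ is an affine function that is integral on the lattice points in the affine hull of $\sigma$. It contains $\one:=(1,\dots,1)$. Let $M_\sigma$ be the lattice of vectors of $\Z^d$ parallel to $\sigma$. Then $\Lambda_\sigma^\perp/\Z\one$ is the dual lattice $M_\sigma^*$, and if $y$ represents $\xi\in M_\sigma^*$, then
\begin{equation}\label{eq:width}
\width_\xi(\sigma)=\max_iy_i-\min_iy_i.
\end{equation}

\subsection{Decomposing along a triangulation}

Both polynomials of a lattice polytope can be assembled from the box polynomials of the cells of a triangulation.

\begin{thm}\label{thm:decomp}
Let $\Delta$ be a lattice triangulation of a $d$-dimensional lattice polytope $P$, and let $p(t)$ be one of the polynomials $h^*_P(t)$, $t^{d+1}h^*_P(1/t)$ and $\ell^*_P(t)$. Then
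\[p(t)=\sum_{\sigma\in\Delta}\ell^*_\sigma(t)\,q_\sigma(t),\]
where the sum includes the empty face, and the polynomials $q_\sigma$ have the following properties:
\begin{enumerate}
\item $q_\sigma$ has nonnegative coefficients, and $q_\sigma(1)$ is at most the number of $d$-simplices of $\Delta$ containing $\sigma$;
\item $q_\sigma=1$ if $\dim(\sigma)=d$.
\end{enumerate}
\end{thm}

\begin{proof}
For $h^*_P$ this is the formula of Betke and McMullen \cite{BM}, where $q_\sigma=h_{\link(\sigma)}$ is the $h$-polynomial of the link of $\sigma$. It has nonnegative coefficients and degree at most $d-\dim(\sigma)$, and its value at $1$ is the number of $d$-simplices containing $\sigma$. The second case follows from the symmetry of $\ell^*_\sigma$, with $q_\sigma(t)=t^{d-\dim(\sigma)}h_{\link(\sigma)}(1/t)$. For $\ell^*_P$ the formula is \cite[Lemma~7.12(4)]{KS}, where $q_\sigma$ is the relative local $h$-polynomial of $\Delta$ at $\sigma$. It has nonnegative coefficients by \cite[Theorem~6.1]{KS}. It is coefficientwise at most $h_{\link(\sigma)}$, since the latter is the sum of $q_\sigma$ and products of relative local $h$-polynomials of proper faces of $P$ with toric $g$-polynomials; see \cite[Section~6]{KS} or \cite[Section~2.2]{BKN}.
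\end{proof}

\section{Test points for the Eulerian polynomial}\label{sec:euler}

From now on we fix $d\ge3$. The \emph{Eulerian polynomials} $A_m$, for $m\ge1$, are defined by
\[\sum_{k\ge1}k^mt^k=\frac{A_m(t)}{(1-t)^{m+1}}.\]
It is classical that $A_m(t)/t$ has $m-1$ simple negative roots, and that this set of roots is invariant under $t\mapsto1/t$, see \cite[Chapter~4]{Petersen}.

\begin{defn}\label{def:admissible}
We call a real number $t$ \emph{admissible} if $t=-e^{-\tau}$ with $0\le\tau\le2d$. In this case we put
\[L:=\tau+\pi i,\qquad\alpha=\alpha(t):=\frac{1-t}{|L|}.\]
\end{defn}

Note that $t=e^{-L}$ and
\begin{equation}\label{eq:alpha}
\frac1{4d}\le\frac1{|L|}\le\alpha<1.
\end{equation}
We will use the Lipschitz summation formula in the form
\begin{equation}\label{eq:lipschitz}
\frac{A_{n-1}(t)}{(n-1)!}=\sum_{j\in\Z}\Big(\frac{1-t}{L+2\pi ij}\Big)^n\qquad(n\ge2).
\end{equation}
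For $\tau>0$ this is Poisson summation, and it extends to $\tau=0$ by continuity. The largest terms in \eqref{eq:lipschitz} have absolute value $\alpha^n$. The next result says that the sum reaches this size between its roots.

\begin{prop}\label{prop:test}
There are admissible numbers $t_1>t_2>\dots>t_{\lceil d/2\rceil}$, with $t_{\lfloor d/2\rfloor}>-1$, such that
\[(-1)^k\,\frac{A_d(t_k)}{d!}\ge\alpha(t_k)^{d+1}\qquad\text{for all }k.\]
\end{prop}

The proof uses Schoenberg's exponential Euler splines \cite{Schoenberg}. For fixed $\tau>0$ and $m\ge0$ we set
\[\Phi_m(x):=\frac1{m!}\sum_{k\in\Z,\ k+x>0}(-1)^k(k+x)^me^{-\tau(k+x)}.\]
Then $\Phi_m(x+1)=-\Phi_m(x)$. For $m\ge1$ the function $\Phi_m$ is continuous and satisfies $\Phi_m'=\Phi_{m-1}-\tau\Phi_m$ away from the integers. For $m\ge2$ it is continuously differentiable everywhere.

\begin{lem}\label{lem:spline}
If $\Phi_d'(0)=0$, then $|\Phi_d(0)|\ge|\tau+\pi i|^{-d-1}$.
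\end{lem}

\begin{proof}
We first show that $\Phi_m'$ has exactly one zero modulo $\Z$ for every $m\ge2$. It has at least one, as it is continuous and changes sign under $x\mapsto x+1$.

On $(0,1)$ we have $e^{\tau x}\Phi_0(x)=a$, where $a:=1/(1+e^{-\tau})$. Hence $e^{\tau x}\Phi_1(x)=ax+\Phi_1(0)$ there, and $\Phi_1(0)=-e^{-\tau}/(1+e^{-\tau})^2<0$. So $e^{\tau x}\Phi_1'(x)=a-\tau(ax+\Phi_1(0))$ is a decreasing linear function on $(0,1)$ that starts out positive. Thus there is $x_0\in(0,1]$ such that $\Phi_1'$ is positive on $(0,x_0)$ and negative on $(x_0,1)$. It follows that $\Phi_1'>0$ on $(x_0-1,x_0)\setminus\{0\}$.

Now suppose that $\Phi_{m-1}'$ has constant non-zero sign on some interval of length one, apart from finitely many points. Since $(e^{\tau x}\Phi_m')'=e^{\tau x}\Phi_{m-1}'$, the continuous function $e^{\tau x}\Phi_m'$ is strictly monotone on this closed interval. So $\Phi_m'$ has only one zero modulo $\Z$, and it has constant sign between two consecutive zeros. The claim follows by induction.

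Consequently, if $\Phi_d'(0)=0$, then the periodic function $|\Phi_d|$ attains its maximum at $0$. We conclude that
\[|\Phi_d(0)|\ge\Big|\int_0^1\Phi_d(x)e^{-\pi ix}\,dx\Big|=\Big|\frac1{d!}\int_0^\infty x^de^{-(\tau+\pi i)x}\,dx\Big|=|\tau+\pi i|^{-d-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
For $\tau\ge0$ and $t=-e^{-\tau}$ let
\[F_m(\tau):=\frac{A_m(t)}{m!\,(1-t)^{m+1}}.\]
For $\tau>0$ and $m\ge1$ we have $F_m(\tau)=\Phi_m(0)$, and $F_{d-1}'=-dF_d$. Therefore $u(\tau):=\tau^dF_{d-1}(\tau)$ satisfies
\[u'(\tau)=d\,\tau^{d-1}\big(F_{d-1}(\tau)-\tau F_d(\tau)\big)=d\,\tau^{d-1}\,\Phi_d'(0).\]
The polynomial $A_{d-1}$ has $\lfloor d/2\rfloor-1$ roots in $(-1,0)$, all simple. The corresponding zeros of $u$ cut $(0,\infty)$ into $\lfloor d/2\rfloor$ intervals. We number these from right to left, so that $u$ has sign $(-1)^k$ on the $k$th interval. As $u$ tends to zero at both ends of each interval, the $k$th interval contains a critical point $\tau_k$. There $F_d(\tau_k)=F_{d-1}(\tau_k)/\tau_k$ has sign $(-1)^k$, and $|F_d(\tau_k)|\ge|\tau_k+\pi i|^{-d-1}$ by Lemma~\ref{lem:spline}. This is the required inequality for $t_k:=-e^{-\tau_k}$.

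To see that $t_k$ is admissible, note that
\[d!\,\big(F_{d-1}(\tau)-\tau F_d(\tau)\big)=\sum_{j\ge1}(-1)^je^{-j\tau}j^{d-1}(d-j\tau).\]
For $\tau\ge2d$ the terms alternate in sign, and the ratio of consecutive absolute values is at most $3\cdot2^{d-1}e^{-2d}<1$. So the sum is non-zero, and hence $\tau_k<2d$.

Finally, if $d$ is odd, we put $t_{(d+1)/2}:=-1$. At this point all terms of \eqref{eq:lipschitz} for $n=d+1$ are real of sign $(-1)^{(d+1)/2}$, and one of them has absolute value $\alpha^{d+1}$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $p$ be a real polynomial of degree at most $d$ with $p(0)\ge0$, and let $v>0$. Suppose that for every admissible $t$ both $p(t)$ and $t^{d+1}p(1/t)$ differ from $vA_d(t)/d!$ by less than $v\,\alpha(t)^{d+1}$. Then $p$ has $d$ distinct real roots.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:test}, $p(t_k)$ has sign $(-1)^k$ and $p(1/t_k)$ has sign $(-1)^{d+1-k}$. So $p$ alternates in sign along the $d$ points
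\[t_1>\dots>t_{\lceil d/2\rceil}>1/t_{\lfloor d/2\rfloor}>\dots>1/t_1.\]
This gives $d-1$ roots. Since $p(t_1)<0\le p(0)$, there is another one in $(t_1,0]$.
\end{proof}

\section{Lattice simplices of large width}\label{sec:simplices}

\subsection{The result for simplices}

Our first main result is the following.

\begin{thm}\label{thm:simplex}
Let $P$ be a lattice simplex of dimension $d\ge3$ with
\[\width(P)\ge10^6\,d^4\log(4d).\]
Then each of $h^*_P$ and $\ell^*_P$ has $d$ distinct real roots.
\end{thm}

We have made no attempt to optimize the constant. Real-rootedness and related properties of box polynomials have been studied before for particular families of simplices, see for instance \cite{Solus,Bajo}. Theorem~\ref{thm:simplex} requires no structure of this kind, and in fact it covers almost all simplices of large prime volume. For a prime $p$ and a non-zero $a\in\F_p^{d+1}$ with coordinate sum zero, let $P_a$ denote the lattice simplex whose group is generated by $a/p$. Concretely, $P_a$ is the convex hull of the unit vectors of $\R^{d+1}$, considered with respect to the lattice $\Z^{d+1}+\Z\,a/p$.

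\begin{cor}\label{cor:random}
The proportion of the vectors $a$ for which $h^*_{P_a}$ or $\ell^*_{P_a}$ fails to be real-rooted is at most $\big(3\cdot10^6\,d^4\log(4d)\big)^d/p$.
\end{cor}

\begin{proof}
Put $W:=10^6d^4\log(4d)$. We may assume $p>W$. If $\width(P_a)<W$, then by \eqref{eq:width} there is a non-zero $y\in\Z^{d+1}$ with $y_{d+1}=0$ and all $|y_i|<W$ such that $\langle y,a\rangle=0$ in $\F_p$. There are at most $(3W)^d$ candidates for $y$. Each of them is non-constant modulo $p$, so it annihilates a proportion of less than $1/p$ of the vectors $a$.
\end{proof}

\subsection{A Fourier estimate}

For the rest of the paper we set
\[R:=\big\lceil2\cdot10^5\,d^4\log(4d)\big\rceil.\]

\begin{defn}
For a non-empty lattice simplex $\sigma$, we call $\xi\in M_\sigma^*$ \emph{narrow} if $\width_\xi(\sigma)\le4R$. We denote by $K(\sigma)\ge1$ the number of narrow functionals, including $\xi=0$.
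\end{defn}

The following estimate is the technical core of the paper. Writing a sum over a finite subgroup of a torus as a sum of Fourier coefficients over its annihilator is standard in the theory of lattice rules \cite[Chapter~5]{Niederreiter}, and Fourier analysis was brought to Ehrhart theory by Diaz and Robins \cite{DR}. What matters here is that the error is measured against $\alpha^n$.

\begin{prop}\label{prop:fourier}
Let $\sigma$ be a lattice simplex with $n$ vertices, where $4\le n\le d+1$. Let $t$ be admissible, and let $E$ be one of the numbers $\ell^*_\sigma(t)$, $h^*_\sigma(t)$ and $t^nh^*_\sigma(1/t)$.
\begin{enumerate}
\item We have $|E|\le50\,d\,K(\sigma)\vol(\sigma)\,\alpha^n$.
\item If $K(\sigma)=1$, then
\[\Big|E-\vol(\sigma)\frac{A_{n-1}(t)}{(n-1)!}\Big|\le\frac14\vol(\sigma)\,\alpha^n.\]
\end{enumerate}
\end{prop}

We begin by setting up the functions involved. Let $z$ be $0$, $1$ or $t$, according to the three cases. Define $f\colon\R/\Z\to\C$ by $f(0):=z$ and $f(x):=e^{-Lx}$ for $0<x<1$. The coordinates of an element of $\Lambda_\sigma$ have integer sum, so \eqref{eq:box} gives
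\begin{equation}\label{eq:product}
E=\sum_{x\in\Lambda_\sigma}\prod_{i=1}^nf(x_i).
\end{equation}
The Fourier coefficients of $f$ are
\[\hat f(m)=\int_0^1f(x)e^{-2\pi imx}\,dx=\frac{1-t}{L+2\pi im},\qquad\text{so that}\quad|\hat f(m)|\le\alpha.\]
They are not absolutely summable, so we smooth $f$ at a very small scale. Let $\|x\|$ denote the distance from $x$ to the nearest integer, and put
\[\eta:=(4d)^{-4d},\qquad\chi(x):=\min(1,\|x\|/\eta),\qquad g:=z+\chi\cdot(f-z).\]
Then $g$ is continuous, $|f|\le1$ and $|g|\le1$, and $g(x)=f(x)$ unless $0<\|x\|<\eta$.

\begin{lem}\label{lem:coeff}
The Fourier coefficients satisfy the following bounds.
\begin{enumerate}
\item $|\hat g(m)-\hat f(m)|\le2\eta$ for all $m$.
\item $|\hat g(m)|\le\min\big(2/|m|,\,1/(\eta m^2)\big)$ for all $m\neq0$.
\item Both $\sum_m|\hat f(m)|^2$ and $\sum_m|\hat g(m)|^2$ are at most $\min(1,24\,d\,\alpha^2)$.
\end{enumerate}
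\end{lem}

\begin{proof}
(1) follows from $|f-g|\le2(1-\chi)$ and $\int_0^1(1-\chi)=\eta$.

(2) On $(0,1)$ we have $f'=-Lf$ and
\[\int_0^1|f'|\le(\tau+\pi)\min(1,1/\tau)\le1+\pi.\]
So $g'=\chi'\cdot(f-z)+\chi f'$ has $L^1$-norm at most $4+1+\pi\le9$, and $|\hat g(m)|\le9/(2\pi|m|)$. The function $g'$ has jumps at $0$ and $\pm\eta$ of total size at most $8/\eta$. Elsewhere its derivative is $2\chi'f'+\chi f''$, which has $L^1$-norm at most $(4+1+\pi)|L|\le9/\eta$. So $g'$ has total variation at most $17/\eta$, and $|\hat g(m)|\le17/(4\pi^2\eta m^2)$.

(3) By Parseval's identity, both sums are at most $1$, and also at most
\[\min\Big(1,\frac1{2\tau}\Big)+2\eta\le\frac{1/2+\pi+2}{|L|}\le\frac6{|L|}.\]
By \eqref{eq:alpha} we have $6/|L|\le6|L|\alpha^2\le24\,d\,\alpha^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
We first replace $f$ by $g$. If $x$ is uniformly distributed on $\Lambda_\sigma$, then each $x_i$ is uniformly distributed on a finite subgroup of $\R/\Z$. Hence $0<\|x_i\|<\eta$ holds with probability at most $2\eta$. The Fourier series of $g$ converges absolutely, so \eqref{eq:product} and the orthogonality of characters yield
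\begin{equation}\label{eq:poisson}
\Big|\frac E{\vol(\sigma)}-\sum_{y\in\Lambda_\sigma^\perp}\prod_{i=1}^n\hat g(y_i)\Big|\le4n\eta.
\end{equation}
The multiples of $\one$ contribute $\sum_j\hat g(j)^n$. By Lemma~\ref{lem:coeff}(1),
\[|\hat g(j)^n-\hat f(j)^n|\le2n\eta\,\big(|\hat g(j)|^2+|\hat f(j)|^2\big).\]
Together with Lemma~\ref{lem:coeff}(3) and \eqref{eq:lipschitz} this gives
\begin{equation}\label{eq:diagonal}
\Big|\sum_{j\in\Z}\hat g(j)^n-\frac{A_{n-1}(t)}{(n-1)!}\Big|\le4n\eta.
\end{equation}
By \eqref{eq:alpha} and the choice of $\eta$ we have $8n\eta\le\alpha^n/8$. Moreover, $\mu:=\alpha+2\eta$ is an upper bound for all $|\hat g(m)|$, and $\mu^k\le2\alpha^k$ for $k\le d+1$.

\smallskip

Next, we cut $\Z$ into the blocks $B_a:=a(2R+1)+\{-R,\dots,R\}$ for $a\in\Z$. Put $\beta_a:=\max_{m\in B_a}|\hat g(m)|$ and $\beta:=\sum_{a\neq0}\beta_a$. Every $m\in B_a$ satisfies $|m|\ge|a|R$, so Lemma~\ref{lem:coeff}(2) implies
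\[\beta\le\frac2R\sum_{a\ge1}\min\Big(\frac2a,\frac1{\eta a^2}\Big)\le\frac2R\big(3+2\log(1/\eta)\big)\le\frac{20\,d\log(4d)}R.\]
In particular,
\begin{equation}\label{eq:beta}
\beta\le\varepsilon\alpha\quad\text{with}\quad\varepsilon:=\frac1{2500\,d^2},\qquad\text{and}\qquad(2R+1)\beta\le60\,d^2.
\end{equation}

The boxes $B_{a_1}\times\dots\times B_{a_n}$ partition $\Z^n$. Two points of $\Lambda_\sigma^\perp$ in the same box differ by a vector with entries in $[-2R,2R]$, which represents a narrow functional by \eqref{eq:width}. Therefore, the points of $\Lambda_\sigma^\perp$ in any one box lie on at most $K(\sigma)$ lines of the form $y+\Z\one$.

Consider a box for which exactly $r$ of the indices $a_i$ are non-zero, and one such line. We claim that the sum of $\prod_i|\hat g(y_i)|$ over the points of the line in the box is at most
\[\prod_{a_i\neq0}\beta_{a_i}\cdot\begin{cases}24\,d\,\mu^{n-r}&\text{if }r\le n-2,\\(2R+1)\,\mu^{n-r}&\text{if }r\ge n-1.\end{cases}\]
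In the first case we apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:coeff}(3) to two coordinates with $a_i=0$, and bound all other factors by their maxima. In the second case we use that a line meets a box in at most $2R+1$ points.

Let us add up these bounds over all boxes other than the central box $B_0^n$. By \eqref{eq:beta}, the boxes with $1\le r\le n-2$ give at most
\[24\,d\sum_{r\ge1}\binom nr\beta^r\mu^{n-r}\le24\,d\,\mu^n\big((1+\varepsilon)^n-1\big)\le96\,d\,n\,\varepsilon\,\alpha^n\le\frac{\alpha^n}{16}.\]
Since $n\ge4$ and $\mu^{n-1}\le8d\,\alpha^n$, the boxes with $r\ge n-1$ give at most
\[(2R+1)\big(n\beta^{n-1}\mu+\beta^n\big)\le60\,d^2(n+1)\,\varepsilon^{n-2}\mu^{n-1}\le960\,d^4\varepsilon^2\alpha^n\le\frac{\alpha^n}{16}.\]
Altogether,
\begin{equation}\label{eq:outer}
\sum_{y\in\Lambda_\sigma^\perp\setminus B_0^n}\ \prod_{i=1}^n|\hat g(y_i)|\le K(\sigma)\,\frac{\alpha^n}8.
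\end{equation}

The central box contributes at most $24\,d\,K(\sigma)\mu^n\le48\,d\,K(\sigma)\alpha^n$. With \eqref{eq:poisson} and \eqref{eq:outer} this proves (1). If $K(\sigma)=1$, then every point of $\Lambda_\sigma^\perp$ in the central box lies on $\Z\one$, because this box contains $0$. So all points off this line are accounted for in \eqref{eq:outer}, and (2) follows from \eqref{eq:poisson} and \eqref{eq:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
The assumption implies $\width(P)>4R$, that is, $K(P)=1$. By Proposition~\ref{prop:fourier}(2) and the symmetry of $\ell^*_P$, Corollary~\ref{cor:criterion} applies to $h^*_P$ and to $\ell^*_P$ with $v=\vol(P)$.
\end{proof}

\subsection{How far is the bound from optimal?}

The threshold for the $h^*$-polynomial of a simplex grows at least linearly. This can be seen from dilates of simplices with binomial $h^*$-polynomial, a familiar source of examples in this context, compare \cite{Higashitani}.

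\begin{ex}\label{ex:lower}
Let $s:=\lfloor(d+1)/2\rfloor$ and $N\ge2$. Let $T$ be the $d$-dimensional lattice simplex whose group is generated by the vector with $s$ entries $1/N$, $s$ entries $-1/N$ and, if $d$ is even, one entry $0$. By \eqref{eq:box} we have $h^*_T(t)=1+(N-1)t^s$. For $m:=s-1$ the simplex $mT$ has lattice width at least $m$, and
\[|mT\cap\Z^d|=\binom{m+d}d,\qquad|2mT\cap\Z^d|=\binom{2m+d}d+(N-1)\binom{s-2+d}d.\]
Thus the linear coefficient $h^*_1$ of $h^*_{mT}$ does not depend on $N$, while the quadratic coefficient $h^*_2$ tends to infinity with $N$. For large $N$ we get $(h^*_1)^2<h^*_0h^*_2$, so $h^*_{mT}$ is not real-rooted. Hence lattice width $\lfloor(d-1)/2\rfloor$ does not suffice.
\end{ex}

\begin{question}
Does lattice width $O(d)$ force the $h^*$-polynomial of a $d$-dimensional lattice simplex to be real-rooted, as it does for dilates?
\end{question}

\section{Lattice polytopes with small triangulations}\label{sec:polytopes}

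\subsection{The general bound}

We now turn to our second main result.

\begin{thm}\label{thm:main}
Let $P$ be a lattice polytope of dimension $d\ge3$ that has a lattice triangulation with $S$ maximal simplices. If
\[\width(P)\ge10^{10}\,S\,d^6\log(4d),\]
then each of $h^*_P$ and $\ell^*_P$ has $d$ distinct real roots.
\end{thm}

Nothing is assumed about the widths of the simplices in the triangulation. The conclusion implies that the coefficients of both polynomials are log-concave and unimodal, and that the palindromic polynomial $\ell^*_P$ is $\gamma$-positive, see \cite[Chapter~4]{Petersen}.

A polytope with $d+k$ vertices has a triangulation without new vertices, and this has at most $\binom{d+k}{d+1}$ maximal simplices. So we get a polynomial bound for each fixed $k$.

\begin{cor}\label{cor:vertices}
Let $P$ be a lattice polytope of dimension $d\ge3$ with $d+k$ vertices. If $\width(P)\ge10^{10}\binom{d+k}{k-1}d^6\log(4d)$, then $h^*_P$ and $\ell^*_P$ are real-rooted.
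\end{cor}

\subsection{Narrow simplices in a wide polytope}

Proposition~\ref{prop:fourier}(1) loses a factor $K(\sigma)$, which may be very large. The next lemma shows that inside a wide polytope this loss is more than compensated by the small volume of $\sigma$.

\begin{lem}\label{lem:volume}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope of lattice width $w$. Let $\sigma\subseteq P$ be a non-empty lattice simplex of dimension $d-c$, and let $r$ be the dimension of the span of its narrow functionals. Then
\[K(\sigma)\vol(\sigma)\le2\vol(P)\Big(\frac{40\,dR}w\Big)^r\Big(\frac3w\Big)^c.\]
Moreover, $\vol(P)\ge(w/3)^d$.
\end{lem}

The proof needs three inequalities from convex geometry. We write $|Q|$ for the Lebesgue volume of $Q$ in its affine hull, normalized so that a fundamental domain of the relevant lattice has volume one. Let $Q\subset\R^s$ be a convex body, let $D:=Q-Q$, and let $D^\circ$ be the polar body of $D$. Then
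\begin{equation}\label{eq:convex}
2^s|Q|\le|D|\le4^s|Q|,\qquad\frac{\pi^s}{s!}\le|D|\,|D^\circ|\le\frac{(2\pi)^s}{s!}.
\end{equation}
On the left we have the inequalities of Brunn--Minkowski and Rogers--Shephard \cite{Schneider}. On the right, the lower bound is Kuperberg's \cite{Kuperberg}. The upper bound is the Blaschke--Santal\'o inequality \cite{Schneider}, combined with the estimate $(2\pi)^s/s!$ for the squared volume of the unit ball. Note that $\lambda D^\circ$ is the set of functionals $\xi$ with $\width_\xi(Q)\le\lambda$.

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Suppose first that $Q\subset\R^s$ has lattice width at least $w$. Then Minkowski's theorem gives $w^s|D^\circ|\le2^s$, and by \eqref{eq:convex} we obtain the well-known bound (compare \cite{ABT})
\begin{equation}\label{eq:wide}
|Q|\ge\frac1{s!}\Big(\frac{\pi w}8\Big)^s\ge\frac1{s!}\Big(\frac w3\Big)^s.
\end{equation}
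For $Q=P$ this is the last assertion.

Now let $s:=c+r$. The first assertion is trivial for $s=0$, so let $s\ge1$. Let $U\subseteq M_\sigma\otimes\R$ be the common kernel of the narrow functionals of $\sigma$. This is a rational subspace of dimension $d-s$. Let $\rho\colon\R^d\to\R^d/U$ be the projection, where the target carries the lattice $\rho(\Z^d)$. Let $m$ be the largest $(d-s)$-dimensional volume of a fibre of $\rho|_P$, attained over a point $b$. Clearly,
\begin{equation}\label{eq:fibre1}
|\sigma|\le m\,|\rho(\sigma)|.
\end{equation}
By convexity, the fibres over $b+\lambda(\rho(P)-b)$ have volume at least $(1-\lambda)^{d-s}m$ for $0\le\lambda\le1$. The polytope $\rho(P)$ has lattice width at least $w$, so \eqref{eq:wide} yields
\begin{equation}\label{eq:fibre2}
|P|\ge m\,|\rho(P)|\int_0^1s\lambda^{s-1}(1-\lambda)^{d-s}\,d\lambda=\frac{m\,|\rho(P)|}{\binom ds}\ge\frac{(d-s)!}{d!}\,m\Big(\frac w3\Big)^s.
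\end{equation}

Next, we claim that
\begin{equation}\label{eq:count}
K(\sigma)\,|\rho(\sigma)|\le2(4\pi R)^r.
\end{equation}
This is clear for $r=0$. For $r\ge1$ let $D$ be the difference body of the $r$-dimensional polytope $\rho(\sigma)$. The narrow functionals are precisely the lattice points of $4RD^\circ$, and they span an $r$-dimensional space. A triangulation of their convex hull that uses all of them has at least $K(\sigma)-r$ maximal simplices, each of volume at least $1/r!$. By central symmetry, $K(\sigma)\ge2r+1$. Hence $K(\sigma)\le2\,r!\,(4R)^r|D^\circ|$, and \eqref{eq:count} follows from \eqref{eq:convex}.

Finally, $\vol(\sigma)=(d-c)!\,|\sigma|$ and $\vol(P)=d!\,|P|$. Combining \eqref{eq:fibre1}, \eqref{eq:fibre2} and \eqref{eq:count}, we get
\[K(\sigma)\vol(\sigma)\le2\vol(P)\,\frac{(d-c)!}{(d-c-r)!}\,(4\pi R)^r\Big(\frac3w\Big)^{c+r}.\]
The quotient of factorials is at most $d^r$, and $12\pi<40$.
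\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be the given triangulation, and put $w:=\width(P)$ and $v:=\vol(P)$. The assumption implies
\[w\ge30000\,S\,d^2R.\]
Let $t$ be admissible, and let $p$ be one of the three polynomials in Theorem~\ref{thm:decomp}. By Corollary~\ref{cor:criterion} it suffices to show that
\begin{equation}\label{eq:goal}
\Big|p(t)-v\,\frac{A_d(t)}{d!}\Big|<v\,\alpha^{d+1}.
\end{equation}
The volumes of the maximal simplices add up to $v$. So by Theorem~\ref{thm:decomp},
\[p(t)-v\,\frac{A_d(t)}{d!}=\sum_{\dim(\sigma)=d}\Big(\ell^*_\sigma(t)-\vol(\sigma)\frac{A_d(t)}{d!}\Big)+\sum_{\dim(\sigma)<d}\ell^*_\sigma(t)\,q_\sigma(t).\]
We treat four kinds of cells separately.

\smallskip

The maximal simplices with $K(\sigma)=1$ contribute at most $\frac14v\,\alpha^{d+1}$ in absolute value, by Proposition~\ref{prop:fourier}(2).

\smallskip

Let $\sigma$ be a maximal simplex with $K(\sigma)>1$. From \eqref{eq:lipschitz} and Lemma~\ref{lem:coeff}(3) we get $|A_d(t)|/d!\le24\,d\,\alpha^{d+1}$. Hence, by Proposition~\ref{prop:fourier}(1), the summand of $\sigma$ has absolute value at most $74\,d\,K(\sigma)\vol(\sigma)\,\alpha^{d+1}$. Here Lemma~\ref{lem:volume} applies with $c=0$ and $r\ge1$, and gives $K(\sigma)\vol(\sigma)\le80\,dRv/w$. These simplices therefore contribute at most
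\[\frac{6000\,S\,d^2R}w\,v\,\alpha^{d+1}.\]

\smallskip

Let $\sigma$ be a non-empty cell of codimension $c\ge1$, so that it has $n=d+1-c$ vertices. Then
\[|\ell^*_\sigma(t)|\le64\,d^3K(\sigma)\vol(\sigma)\,\alpha^n.\]
For $n\ge4$ this follows from Proposition~\ref{prop:fourier}(1), and for $n\le3$ from $|\ell^*_\sigma(t)|\le\vol(\sigma)$ and \eqref{eq:alpha}. By Lemma~\ref{lem:volume} and \eqref{eq:alpha} we conclude that
\[|\ell^*_\sigma(t)|\le128\,d^3\Big(\frac{12d}w\Big)^cv\,\alpha^{d+1}.\]
Since $|t|\le1$, Theorem~\ref{thm:decomp}(1) shows that the sum of $|q_\sigma(t)|$ over all cells of codimension $c$ is at most $S\binom{d+1}c\le S(2d)^c$. So these cells contribute at most
\[128\,S\,d^3\sum_{c\ge1}\Big(\frac{24d^2}w\Big)^cv\,\alpha^{d+1}\le\frac{6144\,S\,d^5}w\,v\,\alpha^{d+1}.\]

\smallskip

The empty cell contributes $|q_\emptyset(t)|\le S$. By the last assertion of Lemma~\ref{lem:volume} and \eqref{eq:alpha}, this is at most
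\[S\Big(\frac3w\Big)^d(4d)^{d+1}\,v\,\alpha^{d+1}\le\frac{48\,S\,d^2}w\,v\,\alpha^{d+1}.\]

\smallskip

As $d^3\le R$, the four contributions add up to at most
\[\Big(\frac14+\frac{13000\,S\,d^2R}w\Big)\,v\,\alpha^{d+1}<\frac34\,v\,\alpha^{d+1}.\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{rmk}
The test points of Proposition~\ref{prop:test} depend only on $d$. So in a fixed dimension, the roots of all the polynomials in Theorems~\ref{thm:simplex} and~\ref{thm:main} are separated by the same points. In particular, every non-trivial linear combination of these polynomials with nonnegative coefficients is again real-rooted.
\end{rmk}

\end{document}
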